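\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf The linear sampling method for a globally rough interface:\\
convergence of the indicator to a harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
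\maketitle

\begin{abstract}
We study the recovery of an unbounded penetrable interface from time-harmonic point-source data on one
finite segment. The interface is the graph of any bounded, uniformly continuous function, and unknown
penetrable objects may be buried below it. We analyse the linear sampling method as it is used in
practice, that is, Tikhonov regularization of the unmodified near-field equation. In two dimensions and
for almost every frequency, we prove that at noise level $\delta$ the computed density has norm
$\delta^{-(1+U(z))/2+o(1)}$ at sampling points $z$ above the interface, and norm at most
$\delta^{-1/2-o(1)}$ on and below it. Here $U$ is the harmonic measure of the segment in the region
between the interface and its mirror image. Hence the method converges, and its limiting image is
explicit and independent of the frequency and of the lower medium. In three dimensions we prove that
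the growth rate of the density decides on which side of the interface $z$ lies. The interior
transmission problem is replaced by an interpolation inequality for the near-field operator, obtained
by analytic continuation in the frequency.
\end{abstract}

\section{Introduction}

An unbounded interface separates two media, and sources and receivers are placed on a finite array
above it. The task is to find the interface from the scattered waves. This is the basic model for
imaging the ground by radar and the sea floor by sonar. Natural interfaces do not become flat outside
a bounded set, and what lies beneath them is usually unknown.

We therefore consider a \emph{globally rough} interface, the graph of a bounded and uniformly continuous
function, in two or three dimensions. The wave field satisfies the Helmholtz equation at one frequency.
The upper medium is homogeneous and known, while the lower one may be inhomogeneous. Forward problems
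of this type have been treated by integral equations in \cite{CZ99,WY24} and by variational methods in
\cite{CM05,LR10}.

For the inverse problem, uniqueness from point-source data on a segment was proved for smooth
interfaces in \cite{LZ16,WY24}, and a direct imaging method was proposed in \cite{LZZ18}. Lechleiter
\cite{Le08} justified the factorization method for a Dirichlet rough surface when the product of
wavenumber and height is small. The linear sampling method (LSM) has been developed for local
perturbations of a plane, in \cite{DLLY17} for a Dirichlet surface, by Li, Yang and Zhang \cite{LYZ20}
for a penetrable interface, and in \cite{LYZ22} with buried obstacles. These works subtract the field of
a reference surface and so reduce the problem to a bounded domain. Two questions remain after
\cite{LYZ20}. The first, raised in its conclusion, is whether the method can be justified for an
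interface that is not locally rough. The second concerns the algorithm which is actually run there
(Algorithm 2). It applies Tikhonov regularization to the \emph{unmodified} near-field equation
\begin{equation}\label{eq:lsm}
Ng=\Phi_\ka(\cdot,z)\qquad\text{on the measurement segment }\Sigma,
\end{equation}
and plots $1/\|g\|$. The passage to \eqref{eq:lsm} rests on numerical evidence. Moreover, the theorem for
the modified equation gives the existence of suitable approximate solutions, but does not say that
Tikhonov regularization finds them.

The last difficulty goes back to the origin of the LSM \cite{CK96,CPP97}. Arens \cite{Ar04}, Hanke
\cite{Ha08} and Arens and Lechleiter \cite{AL09,AL15} analysed the Tikhonov solution in situations where
a range identity of factorization type is available. Hanke's study of the growth of its norm is the
closest to ours in purpose. Near-field operators lack the symmetric factorization behind such
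identities, and exact characterizations have been obtained by changing the operator \cite{HYZZ14} or
the penalty \cite{AH14,AH17}. Recently, Pelekanos and Leem \cite{PL26} found sharp asymptotics of the
regularized factorization indicator for a disc with full far-field data, and a spectral law involving
logarithmic capacity for analytic obstacles. We know of no convergence proof for the unmodified LSM
with near-field data on a segment, even for a locally rough interface.

In this paper we answer both questions, and in two dimensions we identify what the method computes.
Let $g_z^\delta$ be the Tikhonov solution of \eqref{eq:lsm} from data with error at most $\delta$, where
the regularization parameter is $\delta^2$ or is chosen by Morozov's principle. For almost every
frequency we prove that
\begin{equation}\label{eq:main}
\max\left\{\frac{\log\big(\delta\|g_z^\delta\|^2\big)}{\log(1/\delta)},\,0\right\}\longrightarrow U(z)
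\qquad\text{as }\delta\to0,
\end{equation}
locally uniformly below the measurement line (Theorem \ref{thm:main}). The function $U$ is the harmonic
measure of $\Sigma$ in the region between the interface and its mirror image in that line. It is
positive above the interface and zero on and below it. The segment may be arbitrarily short, the
interface may be nowhere differentiable, and no information on the lower medium enters the algorithm.
In three dimensions we show that the upper growth exponent of the density characterizes the interface.

The main obstacle is that the interior transmission problem is now posed in an unbounded domain, where
the usual compactness argument is unavailable. We show instead that at noise level $\delta$ the
near-field operator is coercive outside a space of dimension $O((\log\log(1/\delta))^6)$, uniformly for
complex frequencies in a compact set. A determinant of this small size then carries coercivity at an
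imaginary frequency over to almost every real one. Several tools are borrowed. The combination of a
Schur complement with subharmonicity comes from localization theory \cite{Bo05}. Coercivity up to a
finite-dimensional space is used for bounded domains in \cite{HPS19}. Our comparison of frequencies is
a transmutation in the spirit of Vekua \cite{Ve67}. Harmonic measure enters through the classical
two-constants theorem, as it does in numerical analytic continuation \cite{Tr20}.

Section \ref{sec2} formulates the forward problem. Section \ref{sec3} proves the interpolation inequality
for the near-field operator. Section \ref{sec4} derives the asymptotics of the indicator and states the
resulting algorithm, and Section \ref{sec5} lists what remains open.

\section{The mathematical model}\label{sec2}

Let $d=2$ or $3$ and write $x=(x',x_d)$. The interface is $\G=\{x_d=f(x')\}$, where $f$ is bounded and
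uniformly continuous on $\R^{d-1}$. The domains above and below $\G$ are $\Om_1$ and $\Om_2$. The data
are taken on
\[
\Sigma=\{x:\ x_d=b,\ |x_k|<a\text{ for }k<d\},\qquad a>0,\quad b>\sup f .
\]
We use the depth $y=b-x_d$ as vertical coordinate and put $\varphi=b-f$. Thus $\Sigma\subset\{y=0\}$,
$\Om_2=\{y>\varphi(x')\}$ and $\inf\varphi>0$. For $s>0$ let $\Om^s=\{y>\varphi(x')+s\}$.

The field satisfies $\Delta u+\ka^2nu=0$ away from the sources. The index $n$ does not depend on $\ka$,
and we assume throughout:
\begin{itemize}
\item[(A)] $n\in L^\infty(\R^d)$ is real, $\inf n>0$, $n=1$ in $\Om_1$, and $n$ equals a constant $n_2$
for large $y$. There are $\sigma\in\{1,-1\}$ and $c_0,s_0>0$ such that $\sigma(n-1)\ge c_0$ in
$\Om_2\setminus\Om^{s_0}$.
\end{itemize}
The model of \cite{LYZ20} is the case $n=n_2\ne1$ in $\Om_2$, with $\ka_1=\ka$ and
$\ka_2=\ka\sqrt{n_2}$. Fix $\ell>\sup\varphi$ such that $n=n_2$ for $y>\ell$, and set
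\[
L=\ell+2,\qquad S=\{0<y<L\},\qquad D=S\cap\Om_2 .
\]
We write $\hat h(\xi)=\int h(x')e^{-\ii\xi\cdot x'}\dd x'$ and $\langle h,h'\rangle=\int hh'\dd x'$, without
conjugation. Functions on $\Sigma$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\Sigma)$.

We need complex wavenumbers in $Q=\{\Ima\ka>0\}\cup(0,\infty)$. Let $\gamma=(|\xi|^2-\ka^2)^{1/2}$ and
$\gamma_2=(|\xi|^2-n_2\ka^2)^{1/2}$, with positive real part for $\Ima\ka>0$ and extended continuously to
$Q$. The same letters denote the Fourier multipliers in $x'$. Since $\Rea\gamma\ge0$, we have
$|\gamma-|\xi||\le|\ka|$. Define $A(\ka):H^1(S)\to H^1(S)'$ by the symmetric bilinear form
\[
a_\ka(u,\psi)=\int_S(\nabla u\cdot\nabla\psi-\ka^2nu\psi)\dd x
+\langle\gamma u,\psi\rangle_{y=0}+\langle\gamma_2u,\psi\rangle_{y=L}.
\]
The boundary terms express the upward and downward radiation conditions. We call $\ka\in Q$
\emph{regular} if $A(\ka)$ is invertible, that is, if the forward problem is well posed. The proof of
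the next theorem uses the Rellich identities of \cite{CM05,LR10}. We include it because $f$ need not be
Lipschitz.

\begin{theorem}\label{thm:forward}
Every $\ka$ with $\Ima\ka>0$ is regular. The regular set is open in $Q$, and $A(\ka)^{-1}$ is norm
continuous on it and holomorphic for $\Ima\ka>0$. If $n=n_2\ne1$ in $\Om_2$, then every $\ka>0$ is
regular. If $n$ differs from such an index only on a bounded set, then almost every $\ka>0$ is regular.
\end{theorem}

\begin{proof}
Let $\ka=\ii s$ with $\Rea s>0$. The arguments of $\gamma$ and $\gamma_2$ lie between $0$ and $\arg s$, so
$\Rea(\bar s\,a_\ka(u,\bar u))\ge\Rea s\int_S(|\nabla u|^2+|s|^2n|u|^2)$. Hence $\ka$ is regular. The
operator $A(\ka)$ is holomorphic for $\Ima\ka>0$. It is norm continuous on $Q$, because
$|\gamma(\xi,\ka)-\gamma(\xi,\ka')|^2\le|\ka^2-\ka'^2|$ in the closed first quadrant, and similarly for
$\gamma_2$. This proves the second assertion.

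Let $\ka>0$, let $n=n_2\neq1$ in $\Om_2$, and let $Au=F\in L^2(S)$. Then $u\in H^2(S)$. For $y=0,L$ put
$E(y)=\int(|\pa_yu|^2-|\nabla_{x'}u|^2+\ka^2n|u|^2)\dd x'$. By Plancherel's theorem only propagating
modes contribute to $E$, and
\[
|E(0)|+|E(L)|\le C|\Ima a_\ka(u,\bar u)|\le CJ,\qquad J:=\|F\|_{L^2(S)}\|u\|_{H^1(S)} .
\]
Multiply the equation by $2\theta(y)\pa_y\bar u$ and integrate. The terms containing $n$ are integrated
along vertical lines, so no regularity of $\varphi$ is needed. We obtain
\begin{multline*}
\int_S\theta'\,(|\pa_yu|^2-|\nabla_{x'}u|^2+\ka^2n|u|^2)\dd x
+\ka^2(n_2-1)\int\theta(\varphi)|u(x',\varphi)|^2\dd x'\\
=[\theta E]_0^L+2\Rea\int_SF\theta\,\pa_y\bar u\dd x .
\end{multline*}
The choice $\theta=1$ gives $\int|u(x',\varphi)|^2\dd x'\le CJ$. Now take $\theta=y$ and add the inequality
\begin{equation}\label{eq:energy}
\int_S(|\nabla u|^2-\ka^2n|u|^2)\dd x\le\Rea a_\ka(u,\bar u)\le J
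\end{equation}
to get $\|\pa_yu\|^2_{L^2(S)}\le CJ$. These two bounds give $\|u\|_{L^2(S)}^2\le CJ$, and then
\eqref{eq:energy} gives $\|u\|_{H^1(S)}\le C\|F\|_{L^2(S)}$. Since $A+c$ is coercive for large $c$, it
follows that $\|u\|_{H^1}\le C\|Au\|_{(H^1)'}$ for all $u$. As $A$ is symmetric, it is invertible.

A change of $n$ on a bounded set changes $A$ by a compact operator. Near any $\ka_0>0$, regularity is
then equivalent to the non-vanishing of a finite determinant. This determinant is continuous on a
closed upper half-disc, and holomorphic and non-zero inside it. Its real zeros therefore form a null set.
\end{proof}

Let $\ka$ be regular and $h\in L^2(\Sigma)$. With $\Phi_\ka$ the outgoing fundamental solution, the
incident field is
\[
v_h(x)=\int_\Sigma\Phi_\ka(x,\tilde x)h(\tilde x)\dd\tilde x,\qquad
\hat v_h(\xi,y)=\frac{e^{-\gamma|y|}}{2\gamma}\hat h(\xi).
\]
The total field $u_h$ solves $a_\ka(u_h,\psi)=\langle h,\psi\rangle_{y=0}$ for all $\psi\in H^1(S)$. It is
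extended by $\hat u_h(\xi,y)=e^{\gamma y}\hat u_h(\xi,0)$ for $y<0$, and likewise for $y>L$. For real $\ka$
it is the limiting absorption solution. The scattered field $u_h^s=u_h-v_h$ satisfies
$\Delta u^s_h+\ka^2u^s_h=0$ in $\Om_1$, and the \emph{near-field operator} is
\[
N=N(\ka):L^2(\Sigma)\to L^2(\Sigma),\qquad Nh=u_h^s|_\Sigma .
\]
Its kernel is the scattered field of a point source. It satisfies
$\langle Nh,h'\rangle=\langle Nh',h\rangle$, is norm continuous on the regular set, and is holomorphic for
$\Ima\ka>0$.

\section{The near-field operator}\label{sec3}
\setcounter{equation}{0}

We measure densities by the field they produce at a fixed imaginary wavenumber $\ii\tau$. Let $Vh$ be
the field $v_h$ for $\ka=\ii\tau$, so that $\widehat{Vh}=e^{-p|y|}\hat h/(2p)$ with
$p=(|\xi|^2+\tau^2)^{1/2}$. Put
\[
\|h\|_X=\|Vh\|_{L^2(\Om_2)},\qquad |h|_*=\sup_{\xi}e^{-(\ell+1)|\xi|}|\hat h(\xi)|,\qquad
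\|h\|_Y=\|h\|_X+|h|_* .
\]
These norms are invariant under conjugation, and $V\bar h=\ov{Vh}$. Since $\Om_2\supset\{y>\sup\varphi\}$,
Plancherel's theorem gives
\begin{equation}\label{eq:norms}
\|e^{-\ell|\xi|}\hat h\|_{L^2}\le C\|h\|_X,\qquad
\|e^{-L|\xi|}\hat h\|_{L^2}+\|Vh\|_{L^2(y>L)}\le C|h|_*,\qquad \|h\|_Y\le C\|h\| .
\end{equation}
The first lemma fixes $\tau$. It combines the energy inequalities of \cite{KSS97} with the concentration
of solutions near the boundary at imaginary frequency, as used in \cite{Sy12}.

\begin{lemma}\label{lem:base}
If $\tau$ is large enough, there is $c>0$ such that for all $h\in L^2(\Sigma)$
\[
\sigma\int_{\Om_2}(n-1)|Vh|^2\dd x\ge c\|h\|_X^2,\qquad
\sigma(\ii\tau)^{-2}\langle N(\ii\tau)h,\bar h\rangle\ge c\|h\|_X^2 .
\]
\end{lemma}

\begin{proof}
Write $v=Vh$. Uniform continuity gives $\rho:=\dist(\Om^{s_0},\Om_1)>0$. Let
$\chi=\min\{1,\dist(\cdot,\Om_1)/\rho\}$. Testing $\Delta v=\tau^2v$ with $\chi^2\bar v$ gives
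$\tau^2\int\chi^2|v|^2\le\int|\nabla\chi|^2|v|^2$, and so
$\|v\|_{L^2(\Om^{s_0})}\le(\rho\tau)^{-1}\|h\|_X$. By (A), for large $\tau$ both
$\sigma\int(n-1)|v|^2$ and $\sigma\int(1-1/n)|v|^2$ are at least $c\|h\|_X^2$.

Let $u=u_h$ for $\ka=\ii\tau$, and put $e=v-u\in H^1(\R^d)$. The weak equations for $u$ and $v$ give
\[
-\langle Nh,\bar h\rangle=\int\big(|\nabla e|^2+\tau^2|e|^2+\tau^2(n-1)|u|^2\big)
=\tau^2\int(n-1)|v|^2-\int\big(|\nabla e|^2+\tau^2n|e|^2\big).
\]
Since $|e|^2+(n-1)|u|^2\ge(1-1/n)|v|^2$, the number $(\ii\tau)^{-2}\langle Nh,\bar h\rangle$ lies between
$\int(1-1/n)|v|^2$ and $\int(n-1)|v|^2$.
\end{proof}

Let $K\subset Q$ be a compact set of regular points. Until Theorem \ref{thm:key}, constants are uniform
for $\ka\in K$. We call a quantity $q(h,\ka)\ge0$ \emph{weak} if for every $\ep>0$ there is $C_\ep$ with
\[
q(h,\ka)\le\ep\|h\|_X+C_\ep|h|_*\qquad\text{for all }h\in L^2(\Sigma),\ \ka\in K .
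\]
For real $\ka$ the field $v_h$ need not lie in $L^2(S)$. We therefore subtract an image field. For
$y\le L$ define $v_h^{\rm im}$ and $w_h$ by
\[
\hat v^{\rm im}_h(\xi,y)=\frac{e^{-\gamma(2L-y)}}{2\gamma}\hat h(\xi),\qquad w_h=v_h-v_h^{\rm im}.
\]
Then $w_h\in H^1(S)$ and $w_h=0$ on $y=L$. Because $\Rea\gamma\ge|\xi|-|\ka|$ and
$\int e^{-|\xi|}|\gamma|^{-1}\dd\xi\le C$, we have
\begin{equation}\label{eq:image}
\sup_{y\le L}|v_h^{\rm im}|+\sup_{y\ge L}|v_h|\le C|h|_*,\qquad
|\langle v_h^{\rm im},h'\rangle_{y=0}|\le C|h|_*|h'|_* .
\end{equation}
The next lemma shows that, below the interface, the incident field depends only weakly on the frequency.

\begin{lemma}\label{lem:weak}
For each $s>0$ the quantity $\|Vh\|_{L^2(\Om^s)}$ is weak. The quantity $\|w_h-Vh\|_{L^2(D)}$ is weak.
\end{lemma}

\begin{proof}
We may assume $s<1$. Choose $\rho>0$ so that $\varphi$ oscillates by less than $s/3$ over distances up to
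$2\rho$. For $x_0'\in\rho\mathbb Z^{d-1}$ let $\varphi_0=\varphi(x_0')$, let $B'_r$ be the ball of radius
$r$ about $x_0'$, and set
\begin{gather*}
Z=B'_{2\rho}\times(\varphi_0+s/3,\varphi_0+L+2),\qquad
Z_1=B'_{\rho}\times(\varphi_0+2s/3,\varphi_0+L+1),\\
Z_0=B'_\rho\times(\varphi_0+L,\varphi_0+L+1).
\end{gather*}
Every solution of $\Delta v=\tau^2v$ in $Z$ satisfies
\[
\|v\|_{L^2(Z_1)}\le\ep\|v\|_{L^2(Z)}+C_\ep\|v\|_{L^2(Z_0)} .
\]
Otherwise, interior compactness would give a non-zero solution vanishing on $Z_0$, contrary to
analyticity. The constant does not depend on $x_0'$, since the configurations are translates of each
other. The sets $Z$ lie in $\Om_2$ and have bounded overlap, the sets $Z_1$ cover $\Om^s\cap S$, and
$Z_0\subset\{y>L\}$. Squaring, summing and using \eqref{eq:norms} proves the first assertion.

For the second, note that $\gamma^2=p^2-c_\ka$ with $c_\ka=\tau^2+\ka^2$. Fix $p_0\ge1$ with
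$p_0^2\ge4\max_K|c_\ka|$. For $0\le y\le L$, the function $(p/\gamma)e^{(p-\gamma)y}$, with
$\gamma=p(1-c_\ka/p^2)^{1/2}$, is holomorphic and uniformly bounded for complex $|p|\ge p_0$, and it equals
$1$ at infinity. Hence it equals $1+\sum_{j\ge1}a_j(y)p^{-j}$ with $|a_j|\le Cp_0^j$. The kernel
$k(y,s)=\sum_{j\ge1}a_j(y)s^{j-1}/(j-1)!$ satisfies $|k|\le Ce^{p_0s}$. For real $p\ge2p_0$ we obtain
\[
\frac p\gamma e^{(p-\gamma)y}=1+\int_0^\infty k(y,s)e^{-ps}\dd s
=1+\int_0^Lk(y,s)e^{-ps}\dd s+O(e^{-Lp}).
\]
Consequently, for $0\le y\le L$,
\[
\frac{e^{-\gamma y}-e^{-\gamma(2L-y)}}{2\gamma}
=\frac{e^{-py}}{2p}+\int_0^Lk(y,s)\frac{e^{-p(y+s)}}{2p}\dd s+O(e^{-L|\xi|}).
\]
This also holds for $p\le2p_0$, where all terms are bounded. Multiplying by $\hat h$ gives
\[
w_h(x',y)-Vh(x',y)=\int_0^Lk(y,s)\,Vh(x',y+s)\dd s+r_h,\qquad\|r_h\|_{L^2(S)}\le C|h|_* .
\]
The downward shift by $s$ maps $D$ into $\Om^s\subset\Om_2$. So for every $\eta\in(0,1)$,
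\[
\|w_h-Vh\|_{L^2(D)}\le C\big(\eta\|h\|_X+\|Vh\|_{L^2(\Om^\eta)}+|h|_*\big),
\]
and the first assertion completes the proof.
\end{proof}

\begin{lemma}\label{lem:garding}
For $\ka\in K$, $h,h'\in L^2(\Sigma)$ and bounded measurable $B\subset\R^d$,
\begin{gather}
|\langle Nh,h'\rangle|\le C\|h\|_Y\|h'\|_Y,\qquad
\Rea\big(\sigma\ka^{-2}\langle Nh,\bar h\rangle\big)\ge c\|h\|_X^2-C|h|_*^2,\label{eq:garding}\\
\|v_h\|_{L^2(B\cap\Om_2)}+\|u_h^s\|_{L^2(B\cap\{|y|<L\})}\le C_B\|h\|_Y .\label{eq:local}
\end{gather}
\end{lemma}

\begin{proof}
We have $\gamma w_h-\pa_yw_h=h$ on $y=0$ and $\pa_yw_h=-e^{-\gamma L}h$ on $y=L$. Integration by parts
therefore gives $u_h=w_h+A^{-1}F_h$ in $S$, where
\[
F_h(\psi)=\ka^2\int_D(n-1)w_h\psi\dd x+\langle e^{-\gamma L}h,\psi\rangle_{y=L}.
\]
By symmetry of the form, $\langle h',A^{-1}F_h\rangle_{y=0}=F_h(u_{h'})$. Since $w_{h'}=0$ on $y=L$, we get
\begin{equation}\label{eq:rep}
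\langle Nh,h'\rangle=\ka^2\int_D(n-1)w_hw_{h'}\dd x+F_h(A^{-1}F_{h'})
-\langle v_h^{\rm im},h'\rangle_{y=0}.
\end{equation}
Lemma \ref{lem:weak} gives $\|w_h\|_{L^2(D)}\le C\|h\|_Y$. The one-dimensional Sobolev inequality on
vertical lines gives $\|\psi\|_{L^2(D\setminus\Om^s)}\le Cs^{1/2}\|\psi\|_{H^1(S)}$. Thus
\[
\|F_h\|_{H^1(S)'}\le C\big(s^{1/2}\|h\|_Y+\|w_h\|_{L^2(D\cap\Om^s)}+|h|_*\big)
\]
for every $s>0$, and $\|F_h\|_{H^1(S)'}$ is weak by Lemma \ref{lem:weak}. The first inequality in
\eqref{eq:garding} now follows from \eqref{eq:rep} and \eqref{eq:image}. Taking $h'=\bar h$ and using also
Lemma \ref{lem:weak} and \eqref{eq:norms}, we find a weak quantity $q$ with
\[
\Big|\ka^{-2}\langle Nh,\bar h\rangle-\int_{\Om_2}(n-1)|Vh|^2\dd x\Big|\le\|h\|_Y\,q(h,\ka).
\]
Lemma \ref{lem:base} then gives the second inequality.

Finally, $v_h=w_h+v_h^{\rm im}$ in $D$. Also $u_h^s=A^{-1}F_h-v_h^{\rm im}$ for $y<L$, where $A^{-1}F_h$ is
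extended to $y<0$ by the multiplier $e^{\gamma y}$, which has modulus at most $1$. With \eqref{eq:image}
this proves \eqref{eq:local}.
\end{proof}

The norm $|\cdot|_*$ is not controlled by $\|\cdot\|_X$. However, the densities that matter at noise level
$e^{-2t}$ are those bounded in the Hilbert norm
\[
\|h\|_t=\big(\|h\|_X^2+e^{-2t}\|h\|^2\big)^{1/2}.
\]
For these, the bounded support of $h$ makes $|\cdot|_*$ essentially a norm on a very small space.

\begin{lemma}\label{lem:rank}
Let $t\ge3$ and $\la=\log t$. Then $|h|_*\le C\la\|h\|_t$ for all $h\in L^2(\Sigma)$. There is a closed
subspace $Z_t\subset L^2(\Sigma)$ of codimension at most $C\la^6$ on which
$|h|_*\le C\la2^{-\la}\|h\|_t$. The constant does not depend on $t$.
\end{lemma}

\begin{proof}
Let $\|h\|_t\le1$ and $m(s)=\min\{\ell|s|,t\}$. By \eqref{eq:norms},
$\int|\hat h(s)|^2e^{-2m(s)}\dd s\le C$. The function $\hat h$ is entire, and
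$|\hat h(\xi+\ii\eta)|\le C\|h\|e^{a\sum|\eta_k|}$. Let $0<|\eta_k|\le2/\la$ for all $k$, and let $P_\eta$ be
the product of the half-plane Poisson kernels at heights $|\eta_k|$. The Poisson inequality in each
variable, followed by Jensen's inequality, gives
\begin{align*}
\log|\hat h(\xi+\ii\eta)|&\le a\sum_k|\eta_k|+\int P_\eta(\xi-s)\log|\hat h(s)|\dd s\\
&\le C+\int P_\eta(\xi-s)m(s)\dd s+\frac12\log\int P_\eta(\xi-s)|\hat h(s)|^2e^{-2m(s)}\dd s .
\end{align*}
The last integral is at most $C\prod|\eta_k|^{-1}$. Moreover,
$m(s)\le\ell|\xi|+\sum_k\min\{\ell|s_k-\xi_k|,t\}$, and the Poisson integral of the $k$th summand is at most
$C|\eta_k|\log(2+t/|\eta_k|)\le C$. Hence
$|\hat h(\xi+\ii\eta)|\le Ce^{\ell|\xi|}\prod|\eta_k|^{-1/2}$. Averaging over polydiscs of radius $1/\la$ and
using $d\le3$, we obtain
\begin{equation}\label{eq:strip}
|\hat h(\xi+\ii\eta)|\le C\la e^{\ell|\xi|}\qquad\text{if }\max_k|\eta_k|\le1/\la .
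\end{equation}
This proves the first claim.

Let $Z_t$ consist of those $h$ for which all derivatives of $\hat h$ of order less than $\la$ vanish at the
points of $\la^{-1}\mathbb Z^{d-1}\cap[-\la-1,\la+1]^{d-1}$. These are at most $C\la^{3(d-1)}\le C\la^6$
conditions. A real point $\xi$ with $|\xi|\le\la$ is within $1/(2\la)$, in each coordinate, of one of these
points. For $h\in Z_t$, the Schwarz lemma on the complex line through the two points and \eqref{eq:strip}
give $|\hat h(\xi)|\le C\la2^{-\la}e^{\ell|\xi|}$. For $|\xi|>\la$, \eqref{eq:strip} gives
$e^{-(\ell+1)|\xi|}|\hat h(\xi)|\le C\la e^{-\la}$.
\end{proof}

We can now prove the estimate that replaces the well-posedness of the interior transmission problem.

\begin{theorem}\label{thm:key}
For almost every regular $\ka>0$ the following holds. For every $\ep>0$ there is $C_\ep$ such that
\begin{equation}\label{eq:key}
\|h\|_Y\le C_\ep\,\delta^{-1/2-\ep}\big(\|Nh\|+\delta\|h\|\big)
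\qquad\text{for all }h\in L^2(\Sigma),\ 0<\delta\le1 .
\end{equation}
\end{theorem}

\begin{proof}
The regular $\ka>0$ are covered by countably many compact intervals of regular points. Let $I$ be one of
them. Let $G\subset\{\Ima\ka>0\}$ be an open triangle with base $I$ that contains $\ii\tau$, and take
$K=\ov G$. Let $\omega$ be the harmonic measure of $G$ at $\ii\tau$. On $I$ it has the same null sets as
Lebesgue measure.

Fix a large $t$, put $\la=\log t$, and equip $L^2(\Sigma)$ with the inner product $(\cdot,\cdot)_t$ of
$\|\cdot\|_t$. Operator norms and orthogonal complements below refer to this inner product. Define $T(\ka)$ by
\[
(T(\ka)h,h')_t=\sigma\ka^{-2}\langle N(\ka)h,\ov{h'}\rangle+e^{-2t}\langle h,\ov{h'}\rangle .
\]
It is continuous on $\ov G$ and holomorphic in $G$. Lemmas \ref{lem:garding} and \ref{lem:rank} show that,
uniformly on $\ov G$ and for all large $t$,
\[
\|T(\ka)\|\le C\la^2,\qquad \Rea(T(\ka)h,h)_t\ge c\|h\|_t^2\quad\text{for }h\in Z_t .
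\]
Lemma \ref{lem:base} gives $\|T(\ii\tau)^{-1}\|\le C$.

Write $T$ in blocks $T_{jk}$ with respect to $Z_t\oplus Z_t^\perp$, and let $\nu=\dim Z_t^\perp\le C\la^6$.
Then $\|T_{11}^{-1}\|\le C$ on $\ov G$. The Schur complement $M=T_{22}-T_{21}T_{11}^{-1}T_{12}$ is a
$\nu\times\nu$ matrix, continuous on $\ov G$ and holomorphic in $G$, with $\|M\|\le\Lambda:=C\la^4$. The
operator $T$ is invertible exactly when $M$ is. In that case $M^{-1}$ is a compression of $T^{-1}$, and
$\|T^{-1}\|\le C\la^4(1+\|M^{-1}\|)$.

Put $\mathcal D_t(\ka)=\det(M(\ka)/\Lambda)$. All singular values of $M/\Lambda$ are at most $1$, so the
smallest one is at least $|\mathcal D_t|$. Therefore
\begin{equation}\label{eq:det}
|\mathcal D_t(\ka)|\le1,\qquad\|T(\ka)^{-1}\|\le C\la^4|\mathcal D_t(\ka)|^{-1},\qquad
|\mathcal D_t(\ii\tau)|\ge(C\Lambda)^{-\nu}.
\end{equation}
Since $\log|\mathcal D_t|$ is subharmonic,
\[
\int_{\pa G}\log\frac1{|\mathcal D_t|}\dd\omega\le\log\frac1{|\mathcal D_t(\ii\tau)|}\le C\la^7 .
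\]
Take $t=j^2$. By Chebyshev's inequality, the set of $\ka\in I$ with
$|\mathcal D_{j^2}(\ka)|<e^{-j^{3/2}}$ has $\omega$-measure at most $C(\log j)^7j^{-3/2}$. These numbers are
summable. By the Borel--Cantelli lemma, almost every $\ka\in I$ lies in only finitely many of the sets.

Fix such a $\ka$ and put $\delta_j=e^{-2j^2}$. For $t=j^2$ we have
$\|h'\|\le\delta_j^{-1/2}\|h'\|_t$, so the definition of $T$ gives
$\|Th\|_t\le C\delta_j^{-1/2}(\|Nh\|+\delta_j\|h\|)$. With Lemma \ref{lem:rank} and \eqref{eq:det}, we get
for all large $j$
\[
\|h\|_Y\le C\la\|h\|_t\le C(\log j)^5e^{j^{3/2}}\delta_j^{-1/2}\big(\|Nh\|+\delta_j\|h\|\big).
\]
If $\delta_j\le\delta\le\delta_{j-1}$, then $\delta_j^{-1/2}\le e^{2j}\delta^{-1/2}$ and
$(\log j)^5e^{j^{3/2}+2j}\le C_\ep\delta^{-\ep}$. This proves \eqref{eq:key} for small $\delta$. For the
remaining $\delta$ it follows from $\|h\|_Y\le C\|h\|$.
\end{proof}

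Optimizing in $\delta$ shows that \eqref{eq:key} is the interpolation inequality
$\|h\|_Y\le C_\ep\|Nh\|^{1/2-\ep}\|h\|^{1/2+\ep}$, $0<\ep<1/2$. In particular $N$ is injective. Since
$N^*h=\ov{N\bar h}$, it also has dense range.

\section{The inverse scattering problem}\label{sec4}
\setcounter{equation}{0}

From now on $\ka>0$ is a regular wavenumber for which \eqref{eq:key} holds. For a sampling point $z$ in
$\{y>0\}$ let $\Phi_z=\Phi_\ka(\cdot,z)|_\Sigma$. We first study the minimal value of the Tikhonov functional,
\[
R_\delta(z)=\min_{g\in L^2(\Sigma)}\big(\|Ng-\Phi_z\|^2+\delta^2\|g\|^2\big)^{1/2},
\]
whose minimizer we denote by $g_{z,\delta}$. The normal equation gives
$R_\delta^2=\delta^2\langle(\delta^2+NN^*)^{-1}\Phi_z,\ov{\Phi_z}\rangle$. Since $N^*h=\ov{N\bar h}$ and
$\langle\Phi_z,h\rangle=v_h(z)$, it follows that
\begin{equation}\label{eq:dual}
\frac{R_\delta(z)}{\delta}=\sup_{h\ne0}\frac{|v_h(z)|}{(\|Nh\|^2+\delta^2\|h\|^2)^{1/2}} .
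\end{equation}

Let $x^*$ be the mirror image of $x$ in $\{y=0\}$, and let
\[
W=\{|y|<\varphi(x')\}
\]
be the region between $\G$ and its mirror image. For $d=2$, let $U$ be the bounded harmonic function in
$W\setminus\ov\Sigma$ with
\[
U=1\ \text{ on }\ov\Sigma,\qquad U=0\ \text{ on }\pa W,
\]
extended by zero outside $W$. Every boundary point lies on a non-degenerate continuum in the complement,
and is therefore regular for the Dirichlet problem. So $U$ is continuous on $\R^2$, and $0<U<1$ in
$W\setminus\ov\Sigma$.

We use two facts on planar subharmonic functions $\Psi$; see \cite[Theorems 3.8.3 and 3.6.9]{Ra95}.
\begin{itemize}
\item[(P1)] If $\Psi$ is subharmonic near $x_0$ and $\Psi\le c$ on an open segment ending at $x_0$, then
$\Psi(x_0)\le c$.
\item[(P2)] Let $\Psi$ be subharmonic and bounded above in a domain with non-polar boundary. If
$\limsup\Psi\le0$ at all but finitely many boundary points, counting $\infty$, then $\Psi\le0$.
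\end{itemize}
They apply to the Helmholtz equation through the following lemma.

\begin{lemma}\label{lem:subh}
Let $t_j\to\infty$, and let $w_j$ solve $\Delta w_j+\ka^2w_j=0$ in an open set $O\subset\R^2$. Suppose that
the \emph{growth function}
\[
\Psi(x)=\inf_{r>0}\limsup_{j\to\infty}t_j^{-1}\log\|w_j\|_{L^2(B_r(x))}
\]
is bounded above. Then $\Psi$ is subharmonic in $O$, with the constant $-\infty$ allowed on components. If
$\Psi(x)<c$, then $|w_j|+|\nabla w_j|\le e^{ct_j}$ in a fixed neighbourhood of $x$ for all large $j$.
\end{lemma}

\begin{proof}
The function $\Psi$ is upper semicontinuous by definition, and the last claim follows from interior
estimates. For real $\phi\in C^2$ and $u\in C_0^\infty$, integration by parts gives Carleman's inequality
$4\int|\bar\pa u|^2e^\phi\ge\int\Delta\phi\,|u|^2e^\phi$, and the same with $\pa$ in place of $\bar\pa$. Take
$\phi=-2t_jH+s|x|^2$, where $H$ is a real harmonic polynomial and $4s=\ka^2+1$. Since $\Delta=4\pa\bar\pa$,
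the two inequalities give $\|\Delta u\|\ge(\ka^2+1)\|u\|$ in $L^2(e^\phi\dd x)$. Hence, for any disc $B$,
\begin{equation}\label{eq:carleman}
\|e^{-t_jH}u\|_{L^2(B)}\le C_B\|e^{-t_jH}(\Delta+\ka^2)u\|_{L^2(B)},\qquad u\in C_0^\infty(B).
\end{equation}
Suppose that $\ov B\subset O$ and $\Psi\le H$ on $\pa B$, and let $\ep>0$. In a thin annulus about $\pa B$ we
have $|w_j|+|\nabla w_j|\le e^{t_j(H+\ep)}$ for large $j$. Apply \eqref{eq:carleman} to $\chi w_j$, where
$\chi\in C_0^\infty(B)$ equals $1$ in $B$ outside this annulus. This gives
$\|e^{-t_jH}w_j\|_{L^2(B)}\le Ce^{\ep t_j}$, so $\Psi\le H+\ep$ in $B$. As $\ep$, $B$ and $H$ are arbitrary,
$\Psi$ is subharmonic.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\ep>0$ and $0<\delta\le1$. If $d=2$, then $R_\delta(z)\le C\delta^{(1-U(z))/2-\ep}$, uniformly for $z$
in any compact set $K_0\subset\{y>0\}$. If $d=3$ and $z\in\Om_2$, then $R_\delta(z)\le C\delta^{1/2-\ep}$.
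\end{lemma}

\begin{proof}
For $z\in\Om_2$, \eqref{eq:local} and interior estimates give $|v_h(z)|\le C\|h\|_Y$. The claim for $d=3$
follows from \eqref{eq:key} and \eqref{eq:dual}.

Let $d=2$. We show that
\begin{equation}\label{eq:two}
|v_h(z)|\le Ce^{t(U(z)+\ep)}\big(\|h\|_Y+e^{-t}\|h\|\big)\qquad\text{for }z\in K_0,\ t\ge0 .
\end{equation}
If this fails, there are $h_j$, $t_j$ and $z_j\to z$ with $\|h_j\|_Y+e^{-t_j}\|h_j\|=1$ and
$|v_{h_j}(z_j)|\ge je^{t_j(U(z_j)+\ep)}$. We have $|v_{h_j}|\le C\|h_j\|\le Ce^{t_j}$ in $\R^2$, so
$t_j\to\infty$. Let $\Psi$ be the growth function of $v_{h_j}$ in $\R^2\setminus\ov\Sigma$. Then $\Psi\le1$ and
$\Psi(z)\ge U(z)+\ep$.

By \eqref{eq:local}, $\Psi\le0$ in $\Om_2$. By (P1) on vertical segments, $\Psi\le0$ on $\G$ too. The fields
$v_{h_j}$ are even in $y$, so $\Psi\le0$ outside $W$. Now (P2), applied to $\Psi-U$ in $W\setminus\ov\Sigma$,
gives $\Psi\le U$ everywhere. This contradiction proves \eqref{eq:two}.

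Take $\delta=e^{-2t}$. By \eqref{eq:key}, the bracket in \eqref{eq:two} is at most
$C\delta^{-1/2-\ep/2}(\|Nh\|+\delta\|h\|)$. The claim follows from \eqref{eq:dual}.
\end{proof}

Lower bounds need control of the field produced by the minimizer.

\begin{lemma}\label{lem:tele}
Let $\mu\ge0$, and suppose that $R_\delta(z)\le C_0\delta^{(1-\mu)/2}$ for $0<\delta\le1$. Then for each
$\ep>0$ we have $\|g_{z,\delta}\|_Y\le C\delta^{-\mu/2-\ep}$ for $0<\delta\le1$, where $C$ depends on $z$ only
through $C_0$.
\end{lemma}

\begin{proof}
For $\delta\le1/2$, the difference $h=g_{z,\delta}-g_{z,2\delta}$ satisfies
$\|Nh\|+\delta\|h\|\le4R_{2\delta}(z)$. By \eqref{eq:key}, $\|h\|_Y\le C\delta^{-\mu/2-\ep}$. Sum this bound over
$\delta,2\delta,4\delta,\dots$, and use $\|g_{z,\delta}\|_Y\le C\|g_{z,\delta}\|\le2CC_0$ for $1/2<\delta\le1$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $d=2$, $\ep>0$ and $K_0\subset\Om_1\cap\{y>0\}$ is compact, then
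$R_\delta(z)\ge\delta^{(1-U(z))/2+\ep}$ for all $z\in K_0$ and all small $\delta$. If $d=3$ and
$z\in\Om_1\cap\{y>0\}$, there is $\mu\in(0,1)$ such that $\delta^{-(1-\mu)/2}R_\delta(z)$ is unbounded on $(0,1]$.
\end{lemma}

\begin{proof}
We begin with a construction valid in both dimensions. For $z\in\Om_1\cap\{y>0\}$ and $g=g_{z,\delta}$, put
\[
w(x)=\Phi_\ka(x,z)-u_g^s(x)+\Phi_\ka(x^*,z)-u_g^s(x^*),\qquad x\in W .
\]
This function is even in $y$ and solves the Helmholtz equation in $W\setminus\{z,z^*\}$. By \eqref{eq:local}
and the definition of $R_\delta$,
\begin{equation}\label{eq:wbounds}
\|w\|_{L^2(B\cap W)}\le C_B(1+\|g\|_Y)\quad\text{for bounded }B,\qquad\|w\|_{L^2(\Sigma)}\le2R_\delta(z).
\end{equation}
Let $B_0\Subset W\setminus\{z^*\}$ be a small ball containing $z$, with outer normal $\mathbf n$. Green's
formula gives
\begin{equation}\label{eq:pole}
\Big|\int_{\pa B_0}\big(w\,\pa_{\mathbf n}e^{\ii\ka x_1}-e^{\ii\ka x_1}\pa_{\mathbf n}w\big)\dd s\Big|=1 .
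\end{equation}
So $w$ cannot be small near $\pa B_0$.

To exploit the smallness on $\Sigma$, define $P$ by
$\hat P(\xi,y)=\frac12\sgn(y)e^{-\gamma|y|}\widehat{(w|_\Sigma)}(\xi)$, and let $\tilde w=w1_{\{y>0\}}-P$. Let
$B_1\Subset W\setminus\{z,z^*\}$ be a ball centred at $x_0\in\Sigma$ with $B_1\cap\{y=0\}\subset\Sigma$. Since
$\pa_yw=0$ on $y=0$, the two terms of $\tilde w$ have the same jumps across $\Sigma$, and so do their normal
derivatives. Hence
\begin{equation}\label{eq:tilde}
(\Delta+\ka^2)\tilde w=0\ \text{ in }B_1,\qquad\tilde w=-P\ \text{ for }y<0,\qquad
\|P\|_{L^2(B_1)}\le CR_\delta(z).
\end{equation}
As $w$ is even, every concentric ball $B_1'\subset B_1$ satisfies
\begin{equation}\label{eq:even}
\|w\|_{L^2(B_1')}\le C\big(\|\tilde w\|_{L^2(B_1')}+R_\delta(z)\big).
\end{equation}

Let $d=2$ and suppose that the claim fails. Then there are $z_j\to z\in K_0$ and $\delta_j=e^{-2t_j}\to0$ with
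\[
R_{\delta_j}(z_j)\le e^{\rho t_j},\qquad\rho:=-(1-U(z))-\ep .
\]
Since $U(z)>0$, we can choose $\mu>U(z)$ so close to $U(z)$ that
\begin{equation}\label{eq:neg}
\rho\,U(z)+\mu\,(1-U(z))<0 .
\end{equation}
Lemma \ref{lem:upper} near $z$ and Lemma \ref{lem:tele}, used with an exponent strictly between $U(z)$ and
$\mu$, give $\|g_{z_j,\delta_j}\|_Y\le Ce^{\mu t_j}$. Let $w_j$ and $\tilde w_j$ be the functions constructed
above for $(z_j,\delta_j)$. Lemma \ref{lem:subh} is local, so the growth function $\Psi$ of $w_j$ is
subharmonic in $W\setminus\{z,z^*\}$. By \eqref{eq:wbounds}, $\Psi\le\mu$.

By \eqref{eq:tilde}, the growth function of $\tilde w_j$ is subharmonic in $B_1$ and at most $\rho$ in
$B_1\cap\{y<0\}$. By (P1) it is at most $\rho$ at $x_0$. Then \eqref{eq:even} gives $\Psi(x_0)\le\rho$. Thus
$\Psi\le\rho$ on $\Sigma$. Apply (P2) in $W\setminus(\ov\Sigma\cup\{z,z^*\})$, with $z$, $z^*$, $\infty$ and the
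endpoints of $\Sigma$ as exceptional points. We obtain
\[
\Psi\le\rho\,U+\mu\,(1-U).
\]
By \eqref{eq:neg}, $\Psi<0$ on a small circle about $z$. So $w_j$ and $\nabla w_j$ tend to zero uniformly on
that circle, which contradicts \eqref{eq:pole}.

Let $d=3$. We use interior propagation of smallness \cite[Theorem 5.1]{ARRV09}: if $O$ is a bounded domain,
$B\subset O$ is a ball and $O'\Subset O$, then there are $C$ and $\theta\in(0,1)$ such that
$\|w\|_{L^2(O')}\le C\|w\|_{L^2(B)}^\theta\|w\|_{L^2(O)}^{1-\theta}$ for all solutions of the Helmholtz equation
in $O$. Note that $R_\delta(z)\le\|\Phi_z\|$. Apply the estimate first to $\tilde w$ in $B_1$, starting from a
ball in $\{y<0\}$, and use \eqref{eq:even}. Then apply it to $w$ in a bounded subdomain of
$W\setminus\{z,z^*\}$ containing $B_1$ and $\pa B_0$. With \eqref{eq:wbounds} and \eqref{eq:pole} this gives
\[
1\le CR_\delta(z)^\theta\big(1+\|g_{z,\delta}\|_Y\big)^{1-\theta}
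\]
for some $\theta\in(0,1)$ independent of $\delta$. If $R_\delta(z)\le C_0\delta^{(1-\mu)/2}$ on $(0,1]$, then
$\|g_{z,\delta}\|_Y\le C\delta^{-\mu}$ by Lemma \ref{lem:tele}. Hence
$1\le C\delta^{\theta(1-\mu)/2-(1-\theta)\mu}$ for all $\delta\le1$, which is impossible when $\mu$ is small.
\end{proof}

We now turn to noisy data. Let $N^\delta$ be any operator on $L^2(\Sigma)$ with $\|N^\delta-N\|\le\delta$; it may
have finite rank. The LSM computes
\begin{equation}\label{eq:tik}
g_z^\delta=\big(\alpha+(N^\delta)^*N^\delta\big)^{-1}(N^\delta)^*\Phi_z ,
\end{equation}
with $\alpha$ given by one of two rules:
\begin{itemize}
\item[(R1)] $\alpha=\delta^2$;
\item[(R2)] $\alpha>0$ is any solution of Morozov's equation $\|N^\delta g_z^\delta-\Phi_z\|=\delta\|g_z^\delta\|$,
whenever there is one.
\end{itemize}
Rule (R1) with $N^\delta=N$ covers exact data and $\alpha\to0$. The following theorem is our main result.

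\begin{theorem}\label{thm:main}
Let $f$ be bounded and uniformly continuous, and let {\rm(A)} hold. The statements below hold for almost
every regular $\ka>0$. In particular, they hold for almost every $\ka>0$ if $n=n_2\ne1$ in $\Om_2$ outside a
bounded set. The exceptional set does not depend on $z$ or on the noise.

{\rm 1)} Let $d=2$, and let $g_z^\delta$ be given by \eqref{eq:tik} with {\rm(R1)} or {\rm(R2)}. Then, as
$\delta\to0$,
\begin{alignat}{2}
\|g_z^\delta\|&\le\delta^{-(1+U(z))/2-o(1)}&\qquad&\text{locally uniformly in }\{x_2<b\},\label{eq:up}\\
\|g_z^\delta\|&\ge\delta^{-(1+U(z))/2+o(1)}&\qquad&\text{locally uniformly in }\Om_1\cap\{x_2<b\}.\label{eq:low}
\end{alignat}
Consequently \eqref{eq:main} holds locally uniformly in $\{x_2<b\}$. All limits are uniform with respect to
the choice of $N^\delta$.

{\rm 2)} Let $d=3$, and let $g_z(\alpha)=(\alpha+N^*N)^{-1}N^*\Phi_z$. For $z\notin\G$ with $z_3<b$,
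\[
z\in\Om_2\quad\Longleftrightarrow\quad
\limsup_{\alpha\to0}\frac{\log\|g_z(\alpha)\|}{\log(1/\alpha)}\le\frac14 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:key} we may assume \eqref{eq:key}. The special case in the statement follows from
Theorem \ref{thm:forward}.

1) Define $\tilde R_\beta$ like $R_\beta$, with $N^\delta$ in place of $N$. For $\beta\ge\delta$ the triangle
inequality gives $R_\beta/2\le\tilde R_\beta\le2R_\beta$. Write $g=g_z^\delta$. Under (R1) we have
$\delta\|g\|\le\tilde R_\delta$. The same is true under (R2). Indeed, the norm of the Tikhonov solution is
non-increasing in $\alpha$, which settles the case $\alpha\ge\delta^2$. Its residual is non-decreasing in
$\alpha$, which together with Morozov's equation settles the case $\alpha\le\delta^2$. So \eqref{eq:up} follows
from Lemma \ref{lem:upper}.

Under (R2) we have $\tilde R_\delta^2\le\|N^\delta g-\Phi_z\|^2+\delta^2\|g\|^2=2\delta^2\|g\|^2$, and
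\eqref{eq:low} follows from Lemma \ref{lem:lower}. Under (R1), fix $\ep\in(0,1)$ and put
$\beta=\delta^{1-\ep}$. Using $g$ as a competitor gives
\[
\tilde R_\beta^2\le\tilde R_\delta^2+\beta^2\|g\|^2 .
\]
On a compact subset of $\Om_1\cap\{y>0\}$, Lemmas \ref{lem:upper} and \ref{lem:lower} give
$\tilde R_\beta^2=\delta^{(1-\ep)(1-U)+o(1)}$ and $\tilde R_\delta^2=\delta^{1-U+o(1)}$. Since $1-U$ is bounded
away from zero there, $\tilde R_\delta^2\le\tilde R_\beta^2/2$ for small $\delta$. Hence
$\|g\|^2\ge\delta^{-(1-\ep)(1+U)+o(1)}$. As $\ep$ is arbitrary, \eqref{eq:low} follows.

To obtain \eqref{eq:main} on a compact set, use \eqref{eq:up} and \eqref{eq:low} on the compact part where
$U\ge\ep$. On the rest, use \eqref{eq:up} and the fact that the left-hand side of \eqref{eq:main} is
non-negative.

2) If $z\in\Om_2$, then $\|g_z(\delta^2)\|\le R_\delta(z)/\delta\le C\delta^{-1/2-\ep}$ for every $\ep>0$, by
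Lemma \ref{lem:upper}. So the upper limit is at most $1/4$. Conversely, since $N$ has dense range, the spectral
theorem gives
\[
R_\delta(z)^2=\int_0^{\delta^2}\|g_z(\alpha)\|^2\dd\alpha .
\]
If the upper limit is at most $1/4$, then for every $\mu\in(0,1)$ we have
$\|g_z(\alpha)\|^2\le C\alpha^{-(1+\mu)/2}$ on $(0,1]$, and so $R_\delta(z)\le C\delta^{(1-\mu)/2}$. By Lemma
\ref{lem:lower}, $z$ cannot lie in $\Om_1$.
\end{proof}

Theorem \ref{thm:main} tells us how to choose the cut-off in the LSM. Let $d=2$, let
$K_0\subset\{x_2<b\}$ be compact, and let $0<\theta<1$. For all small $\delta$,
\begin{equation}\label{eq:cut}
K_0\cap\ov{\Om_2}\ \subset\ \big\{z\in K_0:\|g_z^\delta\|\le\delta^{-(1+\theta)/2}\big\}\ \subset\
K_0\cap\{U<2\theta\}.
\end{equation}
As $\theta\to0$, the set on the right converges to $K_0\cap\ov{\Om_2}$ in the Hausdorff distance, because $U$ is
continuous and positive in $\Om_1\cap\{x_2<b\}$. The following procedure therefore recovers any bounded part
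of $\G$ to any prescribed accuracy, once $\theta$ and then $\delta$ are small enough.

\begin{algorithm}[ht]
\caption{Linear sampling for a globally rough interface}
\begin{itemize}
\item Fix a sampling region $K_0$ below the measurement line and a small $\theta>0$.
\item For each $z\in K_0$, compute $g_z^\delta$ from \eqref{eq:tik} with rule (R1) or (R2).
\item Assign $z$ to the lower medium if $\|g_z^\delta\|\le\delta^{-(1+\theta)/2}$, and to the upper medium
otherwise.
\end{itemize}
\end{algorithm}

\begin{remark}
The limit $U$ describes the effect of the aperture. By the maximum principle it increases with $a$.
Comparison with a half-strip gives
\[
U(z)\le\frac4\pi\exp\Big(-\frac{\pi(|z_1|-a)}{2\sup\varphi}\Big)\qquad\text{for }|z_1|>a .
\]
Thus the whole interface is recovered in the limit, but the excess of the growth exponent over $1/2$ decays
exponentially with the horizontal distance from the array. This agrees with Example 6 of \cite{LYZ20}, where
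the part of the interface beneath the array is the part that is recovered well.
\end{remark}

\section{Conclusion}\label{sec5}

We have shown that the unmodified linear sampling method recovers a globally rough penetrable interface from
near-field data on a finite aperture, at almost every frequency and in the presence of unknown buried
inclusions. In two dimensions its indicator converges, on a logarithmic scale, to a harmonic measure that
depends only on the interface and the array.

Several questions remain. The null set of excluded frequencies takes the place of the transmission
eigenvalues, but the proof does not locate it, and we do not know when it is empty. We have not proved a rate
of convergence in \eqref{eq:main}. In three dimensions we have characterized the interface from exact data
without identifying the limiting exponent. Finally, buried objects do not disturb the image of the interface,
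but they are not themselves reconstructed by this indicator.

\begin{thebibliography}{99}

\bibitem{ARRV09} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, The stability for the Cauchy problem for
elliptic equations, {\em Inverse Problems} {\bf 25} (2009), 123004.

\bibitem{Ar04} T. Arens, Why linear sampling works, {\em Inverse Problems} {\bf 20} (2004), 163--173.

\bibitem{AL09} T. Arens and A. Lechleiter, The linear sampling method revisited, {\em J. Integral Equations
Appl.} {\bf 21} (2009), 179--202.

\bibitem{AL15} T. Arens and A. Lechleiter, Indicator functions for shape reconstruction related to the linear
sampling method, {\em SIAM J. Imaging Sci.} {\bf 8} (2015), 513--535.

\bibitem{AH14} L. Audibert and H. Haddar, A generalized formulation of the linear sampling method with exact
characterization of targets in terms of farfield measurements, {\em Inverse Problems} {\bf 30} (2014), 035011.

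\bibitem{AH17} L. Audibert and H. Haddar, The generalized linear sampling method for limited aperture
measurements, {\em SIAM J. Imaging Sci.} {\bf 10} (2017), 845--870.

\bibitem{Bo05} J. Bourgain, {\em Green's Function Estimates for Lattice Schr\"odinger Operators and
Applications}, Princeton University Press, 2005.

\bibitem{CM05} S.N. Chandler-Wilde and P. Monk, Existence, uniqueness, and variational methods for scattering by
unbounded rough surfaces, {\em SIAM J. Math. Anal.} {\bf 37} (2005), 598--618.

\bibitem{CZ99} S.N. Chandler-Wilde and B. Zhang, Scattering of electromagnetic waves by rough interfaces and
inhomogeneous layers, {\em SIAM J. Math. Anal.} {\bf 30} (1999), 559--583.

\bibitem{CK96} D. Colton and A. Kirsch, A simple method for solving inverse scattering problems in the resonance
region, {\em Inverse Problems} {\bf 12} (1996), 383--393.

\bibitem{CPP97} D. Colton, M. Piana and R. Potthast, A simple method using Morozov's discrepancy principle for
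solving inverse scattering problems, {\em Inverse Problems} {\bf 13} (1997), 1477--1493.

\bibitem{DLLY17} M. Ding, J. Li, K. Liu and J. Yang, Imaging of local rough surfaces by the linear sampling method
with near-field data, {\em SIAM J. Imaging Sci.} {\bf 10} (2017), 1579--1602.

\bibitem{Ha08} M. Hanke, Why linear sampling really seems to work, {\em Inverse Probl. Imaging} {\bf 2} (2008),
373--395.

\bibitem{HPS19} B. Harrach, V. Pohjola and M. Salo, Monotonicity and local uniqueness for the Helmholtz equation,
{\em Anal. PDE} {\bf 12} (2019), 1741--1771.

\bibitem{HYZZ14} G. Hu, J. Yang, B. Zhang and H. Zhang, Near-field imaging of scattering obstacles with the
factorization method, {\em Inverse Problems} {\bf 30} (2014), 095005.

\bibitem{KSS97} H. Kang, J.K. Seo and D. Sheen, The inverse conductivity problem with one measurement: stability
and estimation of size, {\em SIAM J. Math. Anal.} {\bf 28} (1997), 1389--1405.

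\bibitem{Le08} A. Lechleiter, {\em Factorization Methods for Photonics and Rough Surfaces}, PhD thesis,
Universit\"at Karlsruhe, 2008.

\bibitem{LR10} A. Lechleiter and S. Ritterbusch, A variational method for wave scattering from penetrable rough
layers, {\em IMA J. Appl. Math.} {\bf 75} (2010), 366--391.

\bibitem{LYZ20} J. Li, J. Yang and B. Zhang, A linear sampling method for inverse acoustic scattering by a locally
rough interface, arXiv:2008.01353.

\bibitem{LYZ22} J. Li, J. Yang and B. Zhang, Near-field imaging of a locally rough interface and buried obstacles
with the linear sampling method, arXiv:2009.00379.

\bibitem{LZZ18} X. Liu, B. Zhang and H. Zhang, A direct imaging method for inverse scattering by unbounded rough
surfaces, {\em SIAM J. Imaging Sci.} {\bf 11} (2018), 1629--1650.

\bibitem{LZ16} Y. Lu and B. Zhang, Direct and inverse scattering problem by an unbounded rough interface with
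buried obstacles, arXiv:1610.03515.

\bibitem{PL26} G. Pelekanos and K.H. Leem, Source conditions and sharp transition asymptotics for the
factorization method with far-field data, arXiv:2611.26778.

\bibitem{Ra95} T. Ransford, {\em Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Sy12} J. Sylvester, Discreteness of transmission eigenvalues via upper triangular compact operators,
{\em SIAM J. Math. Anal.} {\bf 44} (2012), 341--354.

\bibitem{Tr20} L.N. Trefethen, Quantifying the ill-conditioning of analytic continuation, {\em BIT} {\bf 60}
(2020), 901--915.

\bibitem{Ve67} I.N. Vekua, {\em New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\bibitem{WY24} C. Wu and J. Yang, Direct and inverse acoustic scattering by global rough surfaces,
arXiv:2406.06129.

\end{thebibliography}

\end{document}
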